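\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{ques}{Question}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Mp}{\mathbb{M}_{+}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Sob}{\mathcal{W}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Radial symmetry and symmetry breaking between annuli]
{Radial symmetry and symmetry breaking for elastic deformations between two concentric annuli}
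\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ and $\A_*$ be spherical annuli in $\R^n$, and let $W$ be an isotropic, rank-one convex stored energy. We ask when the infimum of $\int_{\A}W(Dh)\,dx$ among homeomorphisms of $\A$ onto $\A_*$ equals the infimum among radial mappings.

First, we give a necessary and sufficient condition on $W$ for radial symmetrization to lower the energy. It is a sign condition on $2\times2$ Hessian matrices. As an application, we determine all dimensions $n$, exponents $p\ge1$ and convex functions $\Phi$ for which $\|F\|^p+\Phi(\det F)$ leads to radial symmetry for every pair of annuli. For the three-dimensional neo-Hookean material this happens exactly when the bulk modulus is nonnegative. We also settle the remaining case $n=3$ of the total energy problem of Iwaniec and Onninen.

Second, we show that polyconvexity does not imply radial symmetry, even if both boundary spheres are clamped. For every pair of non-similar annuli in every dimension, there is a smooth, isotropic, strictly polyconvex energy for which an interior wrinkling has less energy than every radial mapping. The same phenomenon occurs in Ball's cavitation problem.
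\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec-1}

Throughout, $n\ge2$, $m=n-1$, and
$$
\A=\{x\in\R^n:r<|x|<R\},\qquad \A_*=\{y\in\R^n:r_*<|y|<R_*\},
$$
where $0<r<R$ and $0<r_*<R_*$. The pair $(\A,\A_*)$ is called {\it contracting} if $R_*/r_*\le R/r$, and {\it expanding} if $R_*/r_*\ge R/r$. The sphere $\{|x|=t\}$ is denoted by $\Sp(t)$, and $\omega$ is the area of $\Sp=\Sp(1)$.

Let $\Mp$ be the set of $n\times n$ matrices with positive determinant. For a matrix $F$, let $\|F\|$ be its Hilbert--Schmidt norm, $\lambda_1\le\dots\le\lambda_n$ its singular values, and $\M(F)$ the vector of all its minors of orders $0,1,\dots,n$. A linear function of $\M(F)$ is called {\it polyaffine}, and a (strictly) convex function of $\M(F)$ is called {\it (strictly) polyconvex} (cf. \cite{ball77}).

By a {\it stored energy} we mean a nonnegative function $W\in C^2(\Mp)$ with the following two properties. It is {\it isotropic}: $W(O_1FO_2)=W(F)$ for $O_1,O_2\in SO(n)$. It is {\it rank-one convex}: it is convex on each segment in $\Mp$ whose direction has rank one. On singular matrices, $W$ is defined as its lower limit from $\Mp$.

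A {\it shell} is a bounded domain in $\R^n$ homeomorphic to $\A$. The bounded component of its complement is its {\it cavity}. Two shells are {\it equimeasurable} if they have the same volume and their cavities have the same volume. For shells $\X$ and $\Y$, let $\F(\X,\Y)$ consist of the homeomorphisms $h\in\Sob^{1,1}$ of $\X$ onto $\Y$ which send the inner end to the inner end, satisfy $\det Dh\ge0$ a.e., and map null sets to null sets. The last condition excludes hidden voids, and it is automatic in $\Sob^{1,n}$ (cf. \cite{hk}). No boundary values are prescribed. The subclass $\Rad(\A,\A_*)$ of $\F(\A,\A_*)$ consists of the {\it radial mappings} $h(x)=H(|x|)x/|x|$ whose {\it profile} $H$ is absolutely continuous and strictly increasing. We put
$$
\E_W[h]=\int_{\X}W(Dh(x))\,dx .
$$

The following question goes back to Ball's work on cavitation \cite{ball82}; see also \cite{ko,ss08}.

\begin{ques}\label{ques-1.1}
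For which stored energies $W$ do we have
\begin{equation}\label{eq-1.1}
\inf_{h\in\F(\A,\A_*)}\E_W[h]=\inf_{h\in\Rad(\A,\A_*)}\E_W[h]\,?
\end{equation}
\end{ques}

For the planar Dirichlet energy, \eqref{eq-1.1} is due to Astala, Iwaniec and Martin \cite{aim}. Iwaniec and Onninen \cite{io12} proved it for $\|F\|^n$ when $n\le3$ or the pair is contracting, and found that it may fail when $n\ge4$. They also proved it in the plane for energies of the form $\|F\|^2+\Phi(\det F)$ \cite{io10} and for the total energy \cite{io09}. Higher-dimensional versions of the last two energies were minimized within the radial class in \cite{sck,kz}. For $\|F\|^p$, equality \eqref{eq-1.1} is known when $n\le3$ and $p\ge n$, whereas Koski and Onninen showed that it fails on the punctured disk for $p$ close to $1$ (see \cite[Section 1]{ko} for both facts). For the weighted integrand $\|Dh\|^{n-1}/|h|^{n-1}$, Kalaj \cite{kalaj} proved radial minimality when $n=3$, and J. Chen and Kalaj \cite{ck} showed that conformal mappings of the sphere lower the energy when $n\ge4$. The work closest to ours is that of Sivaloganathan and Spector \cite{ss10}. They introduced a radial symmetrization which preserves enclosed volumes, and proved that it lowers the energy for a class of polyconvex materials.

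Our first result identifies exactly the materials for which such a symmetrization works. Put
$$
w(a,b)=W\big(\diag(a,b,\dots,b)\big),\qquad v(d)=W(d^{1/n}I),
$$
and, for $s,d>0$,
\begin{equation}\label{eq-1.2}
W_-(s,d)=w\big(d/s,\,s^{1/m}\big),\qquad W_+(s,d)=w\big(s,\,(d/s)^{1/m}\big).
\end{equation}
Thus $d=ab^m$ is the volume stretch, while $s$ is the area stretch $b^m$ in $W_-$ and the radial stretch $a$ in $W_+$. Let $\theta_-=m/n$, $\theta_+=1/n$ and $\Omega_\pm=\{(s,d):s>d^{\theta_\pm}\}$. The sets $\Omega_-$ and $\Omega_+$ correspond to $a<b$ and $a>b$, respectively. Our two conditions are
\begin{equation}\tag{$\mathrm{C}_\pm$}
\text{the Hessian of $W_\pm$ is positive semidefinite on $\Omega_\pm$.}
\end{equation}

\begin{thm}\label{thm-1.1}
Let $W$ be a stored energy, and consider the inequality
\begin{equation}\label{eq-1.3}
\E_W[h]\ge\inf_{\Rad(\A,\A_*)}\E_W .
\end{equation}
\begin{enumerate}
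\item Condition $(\mathrm{C}_-)$ holds if and only if \eqref{eq-1.3} holds for every contracting pair, every shell $\Y$ equimeasurable with $\A_*$, and every $h\in\F(\A,\Y)\cap\Sob^{1,n-1}$.
\item Condition $(\mathrm{C}_+)$ holds if and only if \eqref{eq-1.3} holds for every expanding pair, every shell $\X$ equimeasurable with $\A$, and every $h\in\F(\X,\A_*)$.
\end{enumerate}
Moreover, to each such $h$ there corresponds a mapping $h^\#\in\Rad(\A,\A_*)$, independent of $W$, such that $\E_W[h^\#]\le\E_W[h]$ under the respective condition.
\end{thm}

In particular, $(\mathrm{C}_-)$ and $(\mathrm{C}_+)$ together imply \eqref{eq-1.1} for all pairs. For the standard family of compressible materials they are also necessary for this, and they can be made explicit.

\begin{thm}\label{thm-1.2}
Let $p\ge1$, let $\Phi\in C^2(0,\infty)$ be nonnegative and convex, and let
\begin{equation}\label{eq-1.4}
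W(F)=\|F\|^p+\Phi(\det F),\quad\text{so that}\quad v(d)=n^{p/2}d^{p/n}+\Phi(d).
\end{equation}
\begin{enumerate}
\item Equality \eqref{eq-1.1} holds for all contracting pairs if and only if $v$ is convex and $p\ge n-1$.
\item Equality \eqref{eq-1.1} holds for all expanding pairs if and only if $v$ is convex and either $n\le3$ or $p\le\frac{2n}{n-1}$.
\item Suppose that the conditions in {\rm(1)} (respectively, {\rm(2)}) hold, that $v''>0$, and that the pair is contracting (respectively, expanding). Then every minimizer in $\F(\A,\A_*)$ is a radial mapping followed by a rotation. If also $p>1$ and $\Phi(0^+)=\infty$, then a minimizer exists.
\end{enumerate}
Consequently, \eqref{eq-1.1} holds for all pairs if and only if $n\le3$, $p\ge n-1$ and $v$ is convex.
\end{thm}

The quantity $d\,v''(d)$ is the bulk modulus of the material. For $\Phi=0$, the theorem shows that \eqref{eq-1.1} can fail for every $p<n$.

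Iwaniec and Onninen \cite[Theorems 1.4 and 1.5]{io09} proved that the {\it total energy}
\begin{equation}\label{eq-1.5}
\alpha\int_{\A}\|Dh\|^n\,dx+\beta\int_{\A_*}\|Dh^{-1}\|^n\,dy\qquad(\alpha,\beta>0)
\end{equation}
has a radial minimizer when $n=2$, and that this can fail when $n\ge4$. The case $n=3$ was left open (cf. \cite[Section 1]{sck}). It is settled by the first part of the next result.

\begin{cor}\label{cor-1.1}
Let $n=3$ and $\alpha,\beta>0$, and let $\Phi$ be as in Theorem \ref{thm-1.2}.
\begin{enumerate}
\item For every pair of annuli, a radial diffeomorphism minimizes \eqref{eq-1.5} among all $h\in\F(\A,\A_*)$ with $h,h^{-1}\in\Sob^{1,3}$.
\item The neo-Hookean energy $\|F\|^2+\Phi(\det F)$ satisfies \eqref{eq-1.1} for all pairs if and only if $\Phi''(d)\ge\frac23d^{-4/3}$ for all $d>0$.
\item The Mooney--Rivlin energy $\alpha\|F\|^2+\beta\|\cof F\|^2+\Phi(\det F)$ satisfies \eqref{eq-1.1} for all pairs if $\Phi''(d)\ge\max\{\frac23\alpha d^{-4/3},2\beta^2/\alpha\}$ for all $d>0$.
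\end{enumerate}
\end{cor}

The nonradial competitors in \cite{ck,io12,ko}, like those used for Theorem \ref{thm-1.2}, slide along the boundary. One might therefore expect that clamping the boundary restores the symmetry for every polyconvex material, as it does for the planar $p$-harmonic energy \cite[Theorem 1.3]{ko}. We show that this is false for every pair of non-similar annuli.

Call a stored energy $W$ {\it $p$-regular} if it is $C^\infty$ and strictly polyconvex, vanishes exactly on $SO(n)$, tends to $\infty$ as $\det F\to0^+$, and satisfies $W(F)\ge c\|F\|^p-C$ for some $c,C>0$.

\begin{thm}\label{thm-1.3}
Let $n\ge2$, $p>1$ and $R_*/r_*\ne R/r$. Then there exist a $p$-regular stored energy $W$ and a $C^\infty$ diffeomorphism $h\in\F(\A,\A_*)$, radial near $\partial\A$, such that
$$
\E_W[h]<\inf_{\Rad(\A,\A_*)}\E_W .
$$
\end{thm}

The assumption on the annuli cannot be dropped. If $R_*/r_*=R/r$, the boundary values are those of a dilation, and by polyconvexity no smooth mapping with these boundary values has less energy.

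In the cavitation problem \cite{ball82} the body is the unit ball, and the radius of the cavity is free. Let $\Rad_\lambda$ be the class of radial mappings of the unit ball whose profile is absolutely continuous and strictly increasing, with $H(0)\ge0$ and $H(1)=\lambda$. James and Spector \cite{js} showed that, for certain materials, additional filamentary voids lower the energy of a radial cavity. In the next result the symmetry is broken although there is only one cavity, which is round and centered.

\begin{thm}\label{thm-1.4}
Let $n\ge2$, $1<p<n$ and $\lambda>1$. Then there exist a $p$-regular stored energy $W$, a number $r_*\in(0,\lambda)$, and a $C^\infty$ diffeomorphism $h$ of $\{0<|x|\le1\}$ onto $\{r_*<|y|\le\lambda\}$, radial near the origin and near $\Sp$, such that
$$
\E_W[h]<\inf_{\Rad_\lambda}\E_W .
$$
\end{thm}

\begin{rem}\label{rem-1.1}
In the contracting case, $h^\#$ is the symmetrization of \cite{ss10} followed by a monotone correction of $H(t)/t$. Conformal mappings of the sphere were used as competitors in \cite{io12,kalaj,ck}. Lemma \ref{lem-5.2} uses the field of rescaled radial solutions, as in \cite{siv}. The main new ingredient in Theorems \ref{thm-1.3} and \ref{thm-1.4} is the family of polyconvex functions in Lemma \ref{lem-5.1}, together with the wrinkling in Lemma \ref{lem-5.3}. The energies in these two theorems depend on the boundary data.
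\end{rem}

Section \ref{sec-2} collects some auxiliary facts. Theorem \ref{thm-1.1} is proved in Section \ref{sec-3}, and Theorem \ref{thm-1.2} and Corollary \ref{cor-1.1} in Section \ref{sec-4}. The constructions for Theorems \ref{thm-1.3} and \ref{thm-1.4} occupy Section \ref{sec-5}.

\section{Preliminary results}\label{sec-2}

We write $x=t\xi$ with $t=|x|$, put $h_N=Dh(x)\xi$, and denote $d/dt$ by a dot. A radial mapping with profile $H$ satisfies
$$
Dh=bI+(a-b)\,\xi\otimes\xi,\qquad a=\dot H,\quad b=H/t,
$$
and hence
\begin{equation}\label{eq-2.1}
\E_W[h]=\omega\int_r^Rw(\dot H,H/t)\,t^m\,dt .
\end{equation}

Let $W$ be a stored energy. It is convex in each entry of a diagonal matrix. Therefore
\begin{equation}\label{eq-2.2}
w(a',b)\ge w(a,b)+\partial_aw(a,b)(a'-a)\qquad(a,b>0,\ a'\ge0).
\end{equation}
For $a'=0$, this follows by applying the same convexity to diagonal matrices close to $\diag(0,b,\dots,b)$. In particular, $w(0,b)=\lim_{a\to0^+}w(a,b)$.

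Put $\Lambda_-(F)=\lambda_2\cdots\lambda_n$ and $\Lambda_+(F)=\lambda_n$. Then $\Lambda_\pm(F)\ge(\det F)^{\theta_\pm}$. The first lemma is a form of the classical Baker--Ericksen inequalities.

\begin{lem}\label{lem-2.1}
For $F\in\Mp$ and $s,d>0$,
$$
W(F)\ge W_\pm\big(\Lambda_\pm(F),\det F\big)\quad\text{and}\quad W_\pm(s,d)\ge v(d).
$$
\end{lem}

\begin{proof}
By isotropy, $W$ is a symmetric function of the singular values. The singular values of the block $\left(\begin{smallmatrix}c&y\\0&c\end{smallmatrix}\right)$ have product $c^2$ and difference $|y|$. Complete this block by a positive diagonal matrix. Then $W$ is even and convex in $y$, and so it is nondecreasing in $|y|$. Hence $W$ does not increase when two of the numbers $\log\lambda_i$ are moved towards each other with their sum fixed.

Replacing any group of these numbers by their mean gives a vector majorized by the original one. Such a vector is reached by finitely many of the above moves (cf. \cite[Lemma 2.B.1]{moa}). We apply this to the $m$ largest, to the $m$ smallest, and to all singular values.
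\end{proof}

\begin{lem}\label{lem-2.2}
If $(\mathrm{C}_\pm)$ holds, then
$$
\widehat W_\pm(s,d)=W_\pm\big(\max\{s,d^{\theta_\pm}\},d\big)
$$
is a convex $C^1$ function on $(0,\infty)^2$. It is nondecreasing in $s$, and it equals $v(d)$ outside $\Omega_\pm$.
\end{lem}

\begin{proof}
The nonnegative function $W_\pm(s,d)-v(d)$ vanishes on the curve $s=d^{\theta_\pm}$. On this curve, therefore, $\partial_sW_\pm=0$ and $\partial_dW_\pm=v'$. Thus $\widehat W_\pm\in C^1$. Differentiate $v(d)=W_\pm(d^{\theta_\pm},d)$ twice. Since $\partial_sW_\pm=0$, the result is the Hessian of $W_\pm$ on a tangent vector of the curve, so $v''\ge0$. A line meets the curve at most twice. Hence the restriction of $\widehat W_\pm$ to a segment is $C^1$ and piecewise convex, and so it is convex. Finally, a convex function of $s$ which is constant for small $s$ is nondecreasing.
\end{proof}

For a mapping $f$ defined on a sphere, let $J_f$ denote its $m$-dimensional Jacobian. We need the following standard form of the isoperimetric inequality.

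\begin{lem}\label{lem-2.3}
Let $f\in\Sob^{1,m}(\Sp(t),\R^n)$ be continuous and injective. If the bounded component $D$ of the complement of its image has volume $\omega H^n/n$, then $\int_{\Sp(t)}J_f\ge\omega H^m$.
\end{lem}

\begin{proof}
Choose smooth $f_k\to f$ uniformly and in $\Sob^{1,m}$. By Stokes' theorem, the winding number $N_k$ of $f_k$ is a compactly supported function on $\R^n$ of total variation at most $\int J_{f_k}$. The sharp Sobolev inequality gives
$$
n(\omega/n)^{1/n}\|N_k\|_{L^{n/m}}\le\int J_{f_k}.
$$
The right side tends to $\int J_f$, and $|N_k|\to1$ on $D$. Now apply Fatou's lemma.
\end{proof}

The last lemma rests on an identity used in \cite{ball82}.

\begin{lem}\label{lem-2.4}
Let $V$ be an isotropic function and $\beta>0$. Suppose that a polyaffine function $L\le V$ satisfies $L(\beta I)=V(\beta I)$. Let $H$ be absolutely continuous and increasing on $[t_1,t_2]\subset[0,\infty)$, with $H(t_i)=\beta t_i$ for $i=1,2$. Then, on $\{t_1<|x|<t_2\}$, the $V$-energy of the radial mapping with profile $H$ is at least that of $x\mapsto\beta x$.
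\end{lem}

\begin{proof}
Put $l(b)=L(bI)$. The function $L$ is affine in rank-one directions, and the mean of $\xi\otimes\xi$ is $I/n$. So the mean of $L(Dh)$ over $\Sp(t)$ is
$$
l(b)+\frac{a-b}{n}\,l'(b)=\frac1{nt^m}\frac{d}{dt}\big(t^nl(H/t)\big).
$$
Since $t^nl(H/t)$ is a polynomial in $t$ and $H$, integration gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm-1.1}}\label{sec-3}

We use the sign $-$ for the setting of Theorem \ref{thm-1.1}(1), where we put $\X=\A$, and the sign $+$ for that of Theorem \ref{thm-1.1}(2). Sufficiency and necessity each rest on one lemma.

Suppose that $\tau:\X\to(r,R)$ carries Lebesgue measure to $\omega t^m\,dt$. For $f\in L^1(\X)$, let $\langle f\rangle$ be its conditional mean with respect to $\tau$, that is,
$$
\int_{\{t_1<\tau<t_2\}}f\,dx=\omega\int_{t_1}^{t_2}\langle f\rangle(t)\,t^m\,dt .
$$

\begin{lem}\label{lem-3.1}
Let $h$ be as in Theorem \ref{thm-1.1}. There exist such a function $\tau$ and a nondecreasing absolutely continuous function $H$ on $[r,R]$, with $H(r)=r_*$ and $H(R)=R_*$, for which
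\begin{equation}\label{eq-3.1}
\langle\det Dh\rangle=d:=\dot H\,(H/t)^m\quad\text{and}\quad\langle\Lambda_\pm(Dh)\rangle\ge s_\pm\quad\text{a.e.},
\end{equation}
where $s_-=(H/t)^m$ and $s_+=\dot H$. In the case $-$, we have $\tau=|x|$ and $H$ is strictly increasing.
\end{lem}

\begin{proof}
{\bf Case $-$.} Let $\tau=|x|$, and let $D_t$ be the union of $h(\{r<|x|<t\})$ and the cavity of $\Y$. This is the bounded component of the complement of $h(\Sp(t))$. Define $H$ by $|D_t|=\omega H^n(t)/n$. By the area formula,
$$
H^n(t)=r_*^n+\frac n\omega\int_{\{r<|x|<t\}}\det Dh\,dx .
$$
This gives the stated properties of $H$ and the first relation in \eqref{eq-3.1}. Let $J$ be the Jacobian of the restriction of $h$ to $\Sp(t)$. For a.e. $t$, this restriction lies in $\Sob^{1,m}$, so by Lemma \ref{lem-2.3},
\begin{equation}\label{eq-3.2}
\langle J\rangle\ge(H/t)^m .
\end{equation}
Since $J\le\Lambda_-(Dh)$, the second relation follows.

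{\bf Case $+$.} Let $\rho=|h|$, and let $H$ be the nondecreasing rearrangement of $\rho$ on $((r,R),\omega t^mdt)$. Every subinterval of $(r_*,R_*)$ has a $\rho$-preimage of positive measure. Hence $H$ is continuous and has the required end values. By Ryff's theorem (cf. \cite[Chapter 2, Theorem 7.5]{bs}), there is a measure-preserving $\tau$ with $\rho=H\circ\tau$ a.e.

Let $E=\{t_1<\tau<t_2\}$. Up to null sets, $E$ lies between $\{H(t_1)<\rho<H(t_2)\}$ and $\{H(t_1)\le\rho\le H(t_2)\}$. Hence
$$
\int_E\det Dh\,dx=|h(E)|=\frac\omega n\big(H^n(t_2)-H^n(t_1)\big).
$$
Thus $H$ is absolutely continuous, and the first relation holds.

For $r_*<y<R_*$, let $U_y$ be the union of $\{\rho<y\}$ and the cavity of $\X$. Its boundary is a compact subset of $\X$. For all but countably many $y$, there is a unique $t$ with $H(t)=y$, and then $|U_y|=\omega t^n/n$. The coarea formula and the isoperimetric inequality yield
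$$
\int_E|\nabla\rho|\,dx\ge\int_{H(t_1)}^{H(t_2)}\operatorname{Per}(U_y)\,dy\ge\omega\int_{t_1}^{t_2}t^m\dot H\,dt .
$$
Since $|\nabla\rho|\le\Lambda_+(Dh)$, the second relation follows.
\end{proof}

\begin{lem}\label{lem-3.2}
Let $a,b>0$ and $k\in\R$. In the case $-$, assume that $a<b$ and put
$$
z=(b^m,ab^m),\qquad\zeta=(b^m,\,kab^m).
$$
In the case $+$, assume that $a>b$ and put
$$
z=(a,ab^m),\qquad\zeta=\big(-ka,\,(1-k)ab^m\big).
$$
If $D^2W_\pm(z)[\zeta,\zeta]<0$, then \eqref{eq-1.3} fails, in the corresponding setting, for some $h$ which is smooth up to the boundary. If $k=1$ in the case $-$, or $k=0$ in the case $+$, then $h\in\F(\A,\A_*)$.
\end{lem}

\begin{proof}
We use annuli with
\begin{equation}\label{eq-3.3}
r=1,\quad R=1+\delta+o(\delta),\quad r_*=b,\quad R_*=b+a\delta+o(\delta),
\end{equation}
where $\delta\to0^+$. For small $\delta$, the pair is contracting if $a<b$ and expanding if $a>b$. Uniformly over all radial competitors, $H/t\to b$. So \eqref{eq-2.2} gives
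$$
t^mw(\dot H,H/t)\ge w(a,b)+\partial_aw(a,b)(\dot H-a)-o(1)(1+\dot H).
$$
Integrating, we obtain
\begin{equation}\label{eq-3.4}
\inf_{\Rad(\A,\A_*)}\E_W\ge\omega\delta\,W_\pm(z)+o(\delta).
\end{equation}

Fix a M\"obius transformation $T$ of $\Sp$ which is close to the identity and is not an isometry. Its Jacobian $j$ is nonconstant, is uniformly close to $1$, and has mean $1$ with respect to the surface measure $\sigma$. Put $u=1+k(j-1)$. For a positive smooth function $A$ on $\Sp$, let
$$
h(t\xi)=\big(b+(t-1)A(\xi)\big)T(\xi).
$$
At $t=1$, the singular values of $Dh$ are $A$ and $bj^{1/m}$, the latter taken $m$ times.

In the case $-$, take $A=au/j$, $R=1+\delta$ and $\Y=h(\A)$. Then $|\Y|=\omega ab^m\delta+o(\delta)$. Hence the annulus $\A_*$ equimeasurable with $\Y$ satisfies \eqref{eq-3.3}, and
$$
\E_W[h]=\delta\int_{\Sp}W_-\big(z+(j-1)\zeta\big)\,d\sigma+o(\delta).
$$

In the case $+$, take $A=a/u$ and $\X=\{t\xi:1<t<1+\delta u(\xi)\}$. Then $h(\X)=\A_*$ with $R_*=b+a\delta$. The annulus $\A$ equimeasurable with $\X$ satisfies \eqref{eq-3.3}, and
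$$
\E_W[h]=\delta\int_{\Sp}W_+\Big(z+\frac{j-1}{u}\,\zeta\Big)\,u\,d\sigma+o(\delta).
$$

The function $y\mapsto W_\pm(z+y\zeta)$ is strictly concave near $0$. Apply Jensen's inequality with the probability measures $d\sigma/\omega$ and $u\,d\sigma/\omega$, respectively. In each case the integral is strictly less than $\omega W_\pm(z)$. By \eqref{eq-3.4}, inequality \eqref{eq-1.3} fails for small $\delta$. For the special values of $k$ we have $A\equiv a$, so both shells are annuli.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.1}}
Suppose that $(\mathrm{C}_\pm)$ fails at a point $z$. Then the Hessian at $z$ is negative on an open set of directions. As $k$ varies, the vectors $\zeta$ of Lemma \ref{lem-3.2} span all lines through the origin except one. Hence the conditions are necessary.

For sufficiency, let $H$ be given by Lemma \ref{lem-3.1}, and put $b=H/t$. Note that $b(r)\ge b(R)$ in the case $-$, and $b(r)\le b(R)$ in the case $+$. Define, respectively,
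$$
b^\#(t)=\max\Big\{b(R),\min_{[r,t]}b\Big\}\quad\text{or}\quad b^\#(t)=\min\Big\{b(R),\max_{[r,t]}b\Big\}.
$$
The function $b^\#$ is absolutely continuous and monotone, and it agrees with $b$ at $r$ and $R$. It is constant on each component of the open set $\{b^\#\ne b\}$. We call these components {\it gaps}.

Put $H^\#=tb^\#$. In the case $-$, it is obtained from the strictly increasing function $H$ by inserting chords. In the case $+$, the function $b^\#$ is positive and nondecreasing. So $H^\#$ is strictly increasing in both cases, and it is the profile of a mapping $h^\#\in\Rad(\A,\A_*)$.

Assume $(\mathrm{C}_\pm)$ and $\E_W[h]<\infty$. Let $\ell$ be a tangent affine function of $\widehat W_\pm$. By Lemmas \ref{lem-2.1} and \ref{lem-2.2}, $\ell$ is nondecreasing in $s$, and
\begin{equation}\label{eq-3.5}
W(F)\ge\ell\big(\Lambda_\pm(F),\det F\big).
\end{equation}
By passing to the limit, this holds for singular $F$ as well. We average \eqref{eq-3.5}, use \eqref{eq-3.1}, and take the supremum over a countable dense family of $\ell$. This gives
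\begin{equation}\label{eq-3.6}
\langle W(Dh)\rangle\ge\widehat W_\pm(s_\pm,d)\quad\text{a.e. in }(r,R).
\end{equation}
Here $\widehat W_\pm$ is extended to the closed quadrant as a lower semicontinuous convex function. In particular, $\widehat W_-(b^m,0)=\lim_{a\to0^+}w(a,b)=w(0,b)$.

At almost every $t$ outside the gaps, $\dot H=\dot H^\#$, and therefore $\pm(\dot H-b)=\pm t\dot b^\#\ge0$. Thus $(s_\pm,d)\in\overline\Omega_\pm$, and \eqref{eq-3.6} becomes
\begin{equation}\label{eq-3.7}
\langle W(Dh)\rangle\ge w(\dot H^\#,b^\#).
\end{equation}
Now let $(t_1,t_2)$ be a gap, on which $b^\#=\beta$. Since $H(t_i)=\beta t_i$, the mean of $d$ over the gap with respect to $t^mdt$ is $\beta^n$. By \eqref{eq-3.6}, the inequality $\widehat W_\pm\ge v$ and the convexity of $v$,
\begin{equation}\label{eq-3.8}
\int_{t_1}^{t_2}\langle W(Dh)\rangle\,t^m\,dt\ge\int_{t_1}^{t_2}v(d)\,t^m\,dt\ge\int_{t_1}^{t_2}w(\beta,\beta)\,t^m\,dt,
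\end{equation}
where $v(0)=v(0^+)$. Combining \eqref{eq-2.1}, \eqref{eq-3.7} and \eqref{eq-3.8}, we get $\E_W[h]\ge\E_W[h^\#]$. \qed

\section{Proofs of Theorem \ref{thm-1.2} and Corollary \ref{cor-1.1}}\label{sec-4}

In the next three lemmas, $W$ is given by \eqref{eq-1.4}.

\begin{lem}\label{lem-4.1}
Suppose that $v$ is convex. If $p\ge m$, then $(\mathrm{C}_-)$ holds. If $n\le3$ or $p\le2n/m$, then $(\mathrm{C}_+)$ holds. If in addition $v''>0$, the corresponding Hessian is positive definite on $\Omega_\pm$.
\end{lem}

\begin{proof}
Put $Q=a^2+mb^2$, $G=Q^{p/2}$ and $\phi=\frac12\log Q$. Also put
$$
x=\frac{na^2}{Q},\qquad y=\frac{nb^2}{Q},\qquad\Gamma=\frac{n^{p/2}d^{p/n}}{G}=(xy^m)^{\frac p{2n}} .
$$
Then $x+my=n$. Except in $v''$ and $\Phi''$, primes will denote derivatives along an affinely parametrized line in the $(s,d)$-plane. Let $\alpha=a'/a$, $\beta=b'/b$ and $\gamma=d'/(nd)$, so that $\alpha+m\beta=n\gamma$. We have
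\begin{equation}\label{eq-4.1}
\frac{G''}{pG}=p(\phi')^2+\phi'',\qquad\phi'=\frac{x\alpha+my\beta}{n},
\end{equation}
and
$$
\phi''=\frac{2mxy}{n^2}(\alpha-\beta)^2+\frac{x\alpha'+my\beta'}{n}.
$$
The second derivative of $\Phi(d)$ along the line is
$$
n^2d^2\Phi''(d)\gamma^2=\big[n^2d^2v''(d)+p(n-p)G\,\Gamma\big]\gamma^2 .
$$

For $W_-$, the functions $b^m$ and $d$ are affine along the line. Thus $\beta'=-m\beta^2$ and $\alpha'=m^2\beta^2-n^2\gamma^2$. Eliminating $\alpha$ and $y$, we find $\phi'=(1-x)\beta+x\gamma$ and
$$
\phi''=2x(n-x)(\beta-\gamma)^2-m(1-x)\beta^2-nx\gamma^2 .
$$
Since $(\phi')^2=(1-x)\beta^2+x\gamma^2-x(1-x)(\beta-\gamma)^2$, it follows that
\begin{equation}\label{eq-4.2}
\begin{split}
W_-''=pG\Big\{&(p-m)(1-x)\beta^2+x\big[2(n-x)-p(1-x)\big](\beta-\gamma)^2\\
&+(n-p)(\Gamma-x)\gamma^2\Big\}+n^2d^2v''(d)\gamma^2 .
\end{split}
\end{equation}

For $W_+$, the functions $a$ and $d$ are affine. Thus $\alpha'=-\alpha^2$ and $m\beta'=\alpha^2-n^2\gamma^2$. Now $\phi'=(1-y)\alpha+y\gamma$ and
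$$
\phi''=2y\Big(\frac1m+1-y\Big)(\alpha-\gamma)^2-(1-y)\alpha^2-ny\gamma^2 .
$$
In the same way,
\begin{equation}\label{eq-4.3}
\begin{split}
W_+''=pG\Big\{&(p-1)(1-y)\alpha^2+y\Big[\frac2m-(p-2)(1-y)\Big](\alpha-\gamma)^2\\
&+(n-p)(\Gamma-y)\gamma^2\Big\}+n^2d^2v''(d)\gamma^2 .
\end{split}
\end{equation}

Assume first that $p\le n$. On $\Omega_-$ we have $x<1<y$, and so $\Gamma\ge x$. If $p\ge m$, all coefficients in \eqref{eq-4.2} are therefore nonnegative, and that of $(\beta-\gamma)^2$ is positive. On $\Omega_+$ we have $y<1<x$. Either hypothesis for $(\mathrm{C}_+)$ now gives $p\le2n/m=2+2/m$, and so $\Gamma\ge y$. All coefficients in \eqref{eq-4.3} are nonnegative, and that of $(\alpha-\gamma)^2$ is positive. If $v''>0$, the coefficient of $\gamma^2$ is positive as well. This proves the lemma for $p\le n$.

Finally, let $p>n$. For $W_+$, this can occur only when $n\le3$. By \eqref{eq-4.1}, $G''/(pG)$ is the sum of $(p-n)(\phi')^2$ and the expression in braces for the exponent $n$. Both terms are nonnegative. The second vanishes only if $\alpha=\beta=\gamma$, and then $\phi'=\gamma$. So the Hessian of $G$ is positive definite, and it remains to use $\Phi''\ge0$.
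\end{proof}

\begin{lem}\label{lem-4.2}
If $p<m$, then \eqref{eq-1.1} fails for some contracting pair. If $n\ge4$ and $p>2n/m$, then it fails for some expanding pair.
\end{lem}

\begin{proof}
Take $ab^m=1$ and $Q=a^2+mb^2$. For the special values of $k$ in Lemma \ref{lem-3.2}, the number $D^2W_\pm(z)[\zeta,\zeta]$ equals
$$
\frac{d^2}{dj^2}\Big|_{j=1}w(a,bj^{1/m})=p\,Q^{\frac p2-2}\,b^2\Big[(p-m)b^2-\frac{m-2}{m}a^2\Big]+\Phi''(1).
$$
If $p<m$ and $b\to\infty$, the first term is asymptotic to a negative multiple of $b^p$. If $m\ge3$ and $a\to\infty$, it is asymptotic to a negative multiple of $a^{p-2-2/m}$. Under either hypothesis the sum tends to $-\infty$, and Lemma \ref{lem-3.2} applies.
\end{proof}

\begin{lem}\label{lem-4.3}
If $v''(\beta^n)<0$ for some $\beta>0$, then \eqref{eq-1.1} fails for $\A=\{r<|x|<1\}$ and $\A_*=\beta\A$ when $r$ is small.
\end{lem}

\begin{proof}
By Lemma \ref{lem-2.4}, the dilation $\beta x$ minimizes $\E_W$ in $\Rad(\A,\A_*)$. Put $V=W-v'(\beta^n)\det$. On $\F(\A,\A_*)$, the energies $\E_V$ and $\E_W$ differ by a constant. Moreover, $DV(\beta I)=0$. Let $q(Z)=D^2V(\beta I)[\beta Z,\beta Z]$. If the symmetric part of $Z$ is a multiple of $I$, then $e^{\varepsilon Z}$ is conformal. Differentiating $V(\beta e^{\varepsilon Z})$ twice, we get
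$$
q(Z)=\beta^{2n}v''(\beta^n)(\tr Z)^2 .
$$

The field $X_0(x)=(1+|x|^2)e_1-2x_1x$ is tangent to $\Sp$, and the symmetric part of $DX_0$ is $-2x_1I$. Thus $q(DX_0)$ has a negative integral over the unit ball. A point has zero $\Sob^{1,2}$-capacity. Hence the same is true of $q(DX)$ for some smooth field $X$ which vanishes near the origin and equals $X_0$ near $\Sp$.

Let $X=0$ on $\{|x|\le r\}$, and let $\psi_\varepsilon$ be the flow of $X$. Then $\beta\psi_\varepsilon\in\F(\A,\A_*)$, and for small $\varepsilon\ne0$,
$$
\E_W[\beta\psi_\varepsilon]-\E_W[\beta\psi_0]=\frac{\varepsilon^2}{2}\int_{\A}q(DX)\,dx+o(\varepsilon^2)<0 .
$$
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.2}}
Sufficiency in (1) and (2) follows from Theorem \ref{thm-1.1} and Lemma \ref{lem-4.1}. Here we note that a mapping of finite energy belongs to $\Sob^{1,m}$ when $p\ge m$. Necessity follows from Lemmas \ref{lem-4.2} and \ref{lem-4.3}, since the pair in Lemma \ref{lem-4.3} is both contracting and expanding. The last sentence of the theorem follows because $2n/m<m$ for $n\ge4$.

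We turn to (3). Let $h$ be a minimizer, so that $\E_W[h]=\E_W[h^\#]$. Since $v$ is strictly convex, equality in \eqref{eq-3.8} forces $d=\beta^n$, and hence $H=H^\#$, on every gap. So there are no gaps, and \eqref{eq-3.7} is an equality for a.e. $t$.

\begin{claim}\label{claim-4.1}
For a.e. $x$ with $\dot H(\tau(x))>0$, the singular values of $Dh(x)$ are $\dot H,b,\dots,b$, evaluated at $\tau(x)$.
\end{claim}

Let $\ell_t$ be the tangent affine function of $\widehat W_\pm$ at $(s_\pm(t),d(t))$. The function $W(Dh)-\ell_\tau(\Lambda_\pm(Dh),\det Dh)$ is nonnegative and has nonpositive conditional mean. So it vanishes a.e. on the set in question. It follows that $\widehat W_\pm$ is affine on the segment joining $(\Lambda_\pm(Dh),\det Dh)$ to $(s_\pm(\tau),d(\tau))$. Both end points lie in $\overline\Omega_\pm$.

Suppose that the end points are distinct. By Lemma \ref{lem-4.1}, the segment does not meet $\Omega_\pm$. Then $d$ is constant on it, because $v''>0$. As both end points lie on the curve $s=d^{\theta_\pm}$, they coincide after all. Hence $\Lambda_\pm(Dh)=s_\pm(\tau)$, $\det Dh=d(\tau)$, and the first inequality of Lemma \ref{lem-2.1} is an equality. The equality case of the arithmetic--geometric mean inequality now gives the claim.

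\begin{claim}\label{claim-4.2}
We have $\tau=|x|$ and $|h_N|\le\dot H(|x|)$ a.e. in $\A$.
\end{claim}

In the case $-$, we use the inequality $\|Dh\|^2\ge|h_N|^2+mJ^{2/m}$. On almost every sphere with $\dot H>0$, Claim \ref{claim-4.1} gives $J\le b^m$, and so $J=b^m$ by \eqref{eq-3.2}. Since $\|Dh\|^2=\dot H^2+mb^2$, we get $|h_N|\le\dot H$. On almost every sphere with $\dot H=0$, we have $\det Dh=0$ and $\langle\|Dh\|^p\rangle=(mb^2)^{p/2}$. Since $p\ge m$, Jensen's inequality and \eqref{eq-3.2} force $h_N=0$.

In the case $+$, we have $\dot H\ge b\ge r_*/r$, so $H^{-1}$ is Lipschitz. The function $\tau=H^{-1}(|h|)$ is then absolutely continuous on almost every ray. By Claim \ref{claim-4.1}, $|h_N|\le\dot H(\tau)$, and so $\partial_t\tau\le1$ a.e. Since $\tau$ runs from $r$ to $R$ along each ray, $\tau=|x|$. The claim follows.

\smallskip

By Claim \ref{claim-4.2}, on almost every ray,
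$$
R_*-r_*=\int_r^R\partial_t|h|\,dt\le\int_r^R|h_N|\,dt\le\int_r^R\dot H\,dt=R_*-r_* .
$$
Therefore $h(t\xi)=H(t)T(\xi)$, where $T\in\Sob^{1,1}$ is a homeomorphism of $\Sp$. By Claim \ref{claim-4.1}, $DT$ is an isometry a.e. Thus $T$ is a $1$-Lipschitz mapping of a compact space onto itself, and hence an isometry. Since $\det Dh\ge0$, it is a rotation.

Finally, let $p>1$ and $\Phi(0^+)=\infty$. A minimizing sequence of profiles has a subsequence which converges uniformly and weakly in $\Sob^{1,p}(r,R)$. The function $w$ is nonnegative, lower semicontinuous and convex in $a$. So \eqref{eq-2.1} is lower semicontinuous along this subsequence. The limit has finite energy, and hence $\dot H>0$ a.e. It defines a minimizer in $\Rad(\A,\A_*)$, and by \eqref{eq-1.1} also in $\F(\A,\A_*)$. \qed

\subsection{Proof of Corollary \ref{cor-1.1}}
(1) For a function $W$ on $\Mp$, put
\begin{equation}\label{eq-4.4}
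W^*(F)=W(F^{-1})\det F .
\end{equation}
Then $(W^*)_\pm(s,d)=d\,W_\mp(s/d,1/d)$. This perspective transformation preserves local convexity, and $(s,d)\mapsto(s/d,1/d)$ maps $\Omega_\pm$ onto $\Omega_\mp$. By Lemma \ref{lem-4.1}, $V(F)=\|F\|^3$ satisfies both $(\mathrm{C}_-)$ and $(\mathrm{C}_+)$. So the same is true of the polyconvex function $V^*(F)=\|\cof F\|^3/(\det F)^2$, and of $W=\alpha V+\beta V^*$.

If $h,h^{-1}\in\Sob^{1,3}$, then both mappings are differentiable a.e. and preserve null sets (cf. \cite{hk}). By a change of variables, \eqref{eq-1.5} equals $\E_W[h]$. Theorem \ref{thm-1.1} gives $\E_W[h^\#]\le\E_W[h]$. Since $w(0,b)=\infty$, we have $\dot H^\#>0$ a.e. Hence the inverse of $H^\#$ is absolutely continuous, and $h^\#$ has total energy $\E_W[h^\#]$. By \cite[Theorem 1.2]{sck}, the minimum of the total energy among radial mappings is attained by a diffeomorphism. This proves (1).

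(2) This is Theorem \ref{thm-1.2} with $n=3$ and $p=2$.

(3) By Lemma \ref{lem-4.1}, $U=\alpha\|F\|^2+\Phi(\det F)$ satisfies both conditions. Put $V=\beta\|\cof F\|^2$. Then $V_-=\beta(s^2+2d^2/s)$ is convex, so $U+V$ satisfies $(\mathrm{C}_-)$. On $\Omega_+$, we have $y:=d/s^3<1$ and
$$
D^2U_+=\begin{pmatrix}\alpha(2+4y)&-2\alpha/s^2\\-2\alpha/s^2&\Phi''\end{pmatrix},\qquad
D^2V_+=\beta\begin{pmatrix}6s^2y^2&2-4y\\2-4y&2/s^2\end{pmatrix}.
$$
If $y\ge\frac12$, both matrices are positive semidefinite. If $y<\frac12$, their off-diagonal entries have opposite signs. The square of the sum of these entries is then at most $\max\{4\alpha^2/s^4,4\beta^2\}$, which does not exceed $\alpha(2+4y)\Phi''$. Thus $(\mathrm{C}_+)$ holds, and Theorem \ref{thm-1.1} applies. \qed

\section{Proofs of Theorems \ref{thm-1.3} and \ref{thm-1.4}}\label{sec-5}

We first construct a degenerate polyconvex energy whose radial minimizer is unstable, and then we regularize it. The building blocks are the isotropic functions
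$$
P_u(F)=(u-\lambda_1)^+(u+\lambda_2)\cdots(u+\lambda_n),\qquad u>0 .
$$

\begin{lem}\label{lem-5.1}
For $F\in\Mp$,
$$
P_u(F)=\max\big\{\big(\det(uI+OF)\big)^+:\ O\in O(n),\ \det O=-1\big\}.
$$
In particular, $P_u$ is polyconvex.
\end{lem}

\begin{proof}
We can choose $O$ so that $OF$ is symmetric with eigenvalues $-\lambda_1,\lambda_2,\dots,\lambda_n$. Hence the maximum is at least $P_u(F)$.

Conversely, suppose that $\det(uI+OF)>0$, and let $z_1,\dots,z_n$ be the eigenvalues of $OF$. Since $\det(OF)<0$, one of them, say $z_1$, lies in $(-u,0)$. Moreover, $|z_1|\ge\lambda_1$. Weyl's inequality \cite{weyl} gives $\prod_i(u+|z_i|)\le\prod_i(u+\lambda_i)$. Therefore
$$
\det(uI+OF)\le\frac{u-|z_1|}{u+|z_1|}\prod_{i=1}^n(u+|z_i|)\le\frac{u-\lambda_1}{u+\lambda_1}\prod_{i=1}^n(u+\lambda_i)=P_u(F),
$$
as required.
\end{proof}

For the next two lemmas we assume that $r_*R>R_*r$. We also allow $r=0$, in which case we take $R=1$. Put
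$$
a_0=\frac{R_*-r_*}{R-r},\qquad\text{so that}\qquad 0<a_0<\frac{R_*}{R}.
$$
Fix $\eta\in(0,a_0/2)$ so that $u_1:=a_0+2\eta<R_*/R$. Let $H\in C^\infty[r,R]$ satisfy
\begin{equation}\label{eq-5.1}
H(r)=r_*,\qquad H(R)=R_*,\qquad\ddot H>0,\qquad\int_r^R\ddot H\,dt<\eta .
\end{equation}
Note that $\ddot H$ may be arbitrarily large at $t_0=(r+R)/2$. Let $h_0$ be the radial mapping with profile $H$, and put $a=\dot H$ and $b=H/t$. Then $|a-a_0|<\eta$. Since $a<R_*/R$, we have $b\ge R_*/R>a$. Hence $\dot b=(a-b)/t<0$.

Put $Z(u,t)=ut+H(t)$ and $Z_a(t)=Z(a(t),t)$. Let $\gamma$ be the solution of the linear Volterra equation
\begin{equation}\label{eq-5.2}
\gamma\,Z_a^m=2m\,I_{m-1},
\end{equation}
where
$$
I_k(t)=u_1Z(u_1,t)^k+\int_t^Ra(s)\,Z(a(s),t)^k\,\gamma(s)\,ds .
$$
The kernel and the free term are smooth, and they lie between positive constants independent of $H$. By the Neumann series, $\gamma$ is smooth and
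\begin{equation}\label{eq-5.3}
C^{-1}\le\gamma\le C,
\end{equation}
with $C$ independent of the choice of $H$ in \eqref{eq-5.1}.

Let $\mu$ be the sum of the unit mass at $u_1$ and the image of $\gamma(s)\,ds$ under $s\mapsto a(s)$. On $(a(r),a(R))$ it has a continuous density, equal to $\gamma(t)/\dot a(t)$ at $a(t)$. Also, $I_k=\int_{u>a}uZ^k\,d\mu(u)$. Let $c$ be the total mass of $\mu$, and define
\begin{equation}\label{eq-5.4}
V_0(F)=\int P_u(F)\,d\mu(u),\qquad V_1(F)=V_0(F)+c\det F .
\end{equation}

\begin{lem}\label{lem-5.2}
The mapping $h_0$ minimizes $\E_{V_1}$ in $\Rad(\A,\A_*)$ if $r>0$, and in $\Rad_{R_*}$ if $r=0$.
\end{lem}

\begin{proof}
Put
$$
w_0(\alpha,\beta)=\int(u-\alpha)^+(u+\beta)^m\,d\mu(u).
$$
By Lemma \ref{lem-5.1}, $V_0(\diag(\alpha,\beta,\dots,\beta))\ge w_0(\alpha,\beta)$, with equality if $\alpha\le\beta$. The function $w_0$ is convex in $\alpha$, and it is $C^1$ for $\alpha<u_1$. Let $\Pi=\partial_\alpha w_0(a,b)$. Then $t^m\Pi=-\int_{u>a}Z^m\,d\mu$. By \eqref{eq-5.2},
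\begin{equation}\label{eq-5.5}
\begin{split}
\frac{d}{dt}(t^m\Pi)&=\gamma Z_a^m-m\int_{u>a}(u+a)Z^{m-1}\,d\mu\\
&=m\int_{u>a}(u-a)Z^{m-1}\,d\mu=t^{m-1}\partial_\beta w_0(a,b).
\end{split}
\end{equation}

Let $\Sigma$ be the range of $b$. It is $[R_*/R,r_*/r]$ if $r>0$, and $[R_*,\infty)$ if $r=0$. Since $\dot b<0$, we may regard $a$, $\Pi$ and
$$
\kappa=\frac1n\big[w_0(a,b)+(b-a)\Pi\big]
$$
as $C^1$ functions of $b\in\Sigma$. Then \eqref{eq-5.5} reads $(a-b)\Pi'+m\Pi=\partial_\beta w_0$, which gives $\kappa'=\Pi$.

Let $H_1$ be the profile of a competitor, and put $b_1=H_1/t$. Consider a maximal interval on which $b_1\notin\Sigma$. At both of its ends we have $H_1=\beta t$, where $\beta$ is an end point of $\Sigma$. Apply Lemma \ref{lem-2.4} with
$$
L(F)=\int_{u>\beta}\det\big(uI+\diag(-1,1,\dots,1)F\big)\,d\mu(u)+c\det F .
$$
It shows that replacing $H_1$ by $\beta t$ on this interval does not increase the energy. So we may assume that $b_1$ takes values in $\Sigma$. By the convexity of $w_0$ in $\alpha$,
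\begin{equation}\label{eq-5.6}
t^mw_0(\dot H_1,b_1)\ge t^m\big[n\kappa(b_1)+\kappa'(b_1)(\dot H_1-b_1)\big]=\frac{d}{dt}\big(t^n\kappa(b_1)\big),
\end{equation}
with equality for $H_1=H$. If $r>0$, the integrals of the right side and of the Jacobian do not depend on $H_1$, and we are done.

Let $r=0$. As $t\to0^+$,
$$
nt^n\kappa(b)=t^nw_0(a,b)-(H-ta)\int_{u>a}Z^m\,d\mu\longrightarrow-c\,r_*^n .
$$
Thus $n\kappa(\beta)/\beta^n\to-c$ as $\beta\to\infty$, and $\kappa(\beta)/\beta^n$ is bounded on $\Sigma$. Hence $nt^n\kappa(b_1)\to-cH_1^n(0)$, whether or not $H_1(0)=0$. By \eqref{eq-5.6}, the $V_1$-energy of the competitor is at least
$$
\omega\Big[\kappa(R_*)+\frac cnH_1^n(0)\Big]+\frac{\omega c}{n}\big[R_*^n-H_1^n(0)\big].
$$
This number does not depend on $H_1$, and it equals $\E_{V_1}[h_0]$.
\end{proof}

\begin{lem}\label{lem-5.3}
If $\ddot H(t_0)$ is large enough, then there are $C^\infty$ diffeomorphisms $h$ of $\A$ onto $\A_*$ with $\E_{V_1}[h]<\E_{V_1}[h_0]$, for which $h-h_0$ has compact support in $\A$ and arbitrarily small $C^1$ norm.
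\end{lem}

\begin{proof}
{\bf Step 1.} The perturbation. Let $Y$ be a spherical harmonic with $-\Delta Y=\nu Y$ and $\int Y^2d\sigma=1$. All derivatives of $Y$ are taken on $\Sp$. For $g\in C_c^\infty(r,R)$, put $f=g-t\dot g$ and
$$
h_\varepsilon(t\xi)=H(t)\xi+\varepsilon\big(f(t)Y(\xi)\xi+g(t)\nabla Y(\xi)\big).
$$
For small $\varepsilon$, this is a diffeomorphism of $\A$ onto $\A_*$. Hence $\int\det Dh_\varepsilon$ is constant, and it suffices to consider $V_0$.

Let $S_\varepsilon=(I-2\xi\otimes\xi)Dh_\varepsilon$. In the splitting $\R^n=\R\xi\oplus\xi^\perp$,
$$
S_\varepsilon=\begin{pmatrix}-a&0\\0&bI\end{pmatrix}+\varepsilon\begin{pmatrix}t\ddot g\,Y&\dot g\,(\nabla Y)^T\\ \dot g\,\nabla Y&B\end{pmatrix},\qquad B=\frac{g\nabla^2Y+fYI}{t}.
$$
The function $f$ was chosen to make this matrix symmetric. For small $\varepsilon$, its eigenvalues are therefore $-\lambda_1,\lambda_2,\dots,\lambda_n$, where the $\lambda_i$ are the singular values of $Dh_\varepsilon$. The negative eigenvalue is simple, and $\lambda_1=a-\varepsilon t\ddot gY+O(\varepsilon^2)$. Thus
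\begin{equation}\label{eq-5.7}
V_0(Dh_\varepsilon)=\int_{u>\lambda_1}\det(uI+S_\varepsilon)\,d\mu(u).
\end{equation}

{\bf Step 2.} The second variation. The integrand in \eqref{eq-5.7} vanishes at $u=\lambda_1$. On the support of $g$, the measure $\mu$ has a continuous density near $a(t)$. Hence \eqref{eq-5.7} is $C^2$ in $\varepsilon$, and half of its second derivative at $\varepsilon=0$ is
\[\begin{split}
\frac{\gamma}{2\dot a}(a+b)^m(t\ddot gY)^2+\int_{u>a}\Big[&(u+b)^{m-1}\big(t\ddot gY\tr B-\dot g^2|\nabla Y|^2\big)\\
&+(u-a)(u+b)^{m-2}e_2(B)\Big]d\mu,
\end{split}\]
where $e_2(B)=\frac12[(\tr B)^2-\|B\|^2]$. We have $\int|\nabla Y|^2d\sigma=\nu$, and Bochner's formula gives $\int e_2(\nabla^2Y)\,d\sigma=\frac{m-1}{2}\nu$. Put $K=\frac12g^2-tg\dot g$. Then
$$
\int_{\Sp}\big(t\ddot gY\tr B-\dot g^2|\nabla Y|^2\big)d\sigma=\frac{\nu\dot K}{t}+mf\ddot g
$$
and
$$
\int_{\Sp}e_2(B)\,d\sigma=\frac{m-1}{t^2}\Big(-\nu K+\frac m2f^2\Big).
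$$
Consequently,
\begin{equation}\label{eq-5.8}
\frac12\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}\E_{V_0}[h_\varepsilon]=\nu\,Q_1(g)+Q_0(g),
\end{equation}
where $Q_0(g)$ does not depend on $\nu$, and
$$
Q_1(g)=\int_r^R\int_{u>a}\big[Z^{m-1}\dot K-(m-1)(u-a)Z^{m-2}K\big]\,d\mu\,dt .
$$
We integrate by parts twice and use \eqref{eq-5.2}. This gives
\begin{equation}\label{eq-5.9}
Q_1(g)=\int_r^RK\Theta\,dt=\frac12\int_r^R\big(2\Theta+t\dot\Theta\big)g^2\,dt,
\end{equation}
where
$$
\Theta=\gamma Z_a^{m-1}-2(m-1)I_{m-2}=\frac{2m\,I_{m-1}}{Z_a}-2(m-1)I_{m-2}.
$$

{\bf Step 3.} The sign. By \eqref{eq-5.3}, the functions $I_k$ and $Z_a$ lie between positive constants independent of $H$. The derivatives
$$
\dot I_k=-a\gamma Z_a^k+k\int_{u>a}u(u+a)Z^{k-1}\,d\mu
$$
are also bounded independently of $H$. On the other hand, $\dot Z_a=2a+t\ddot H$. Hence
$$
(2\Theta+t\dot\Theta)(t_0)\le C_1-C_1^{-1}\ddot H(t_0),
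$$
with $C_1>0$ independent of $H$. Let $\ddot H(t_0)>C_1^2$, and choose $g\not\equiv0$ supported sufficiently close to $t_0$. Then $Q_1(g)<0$ by \eqref{eq-5.9}. Finally, choose $\nu$ so large that \eqref{eq-5.8} is negative. Then $\E_{V_0}[h_\varepsilon]<\E_{V_0}[h_0]$ for some arbitrarily small $\varepsilon$.
\end{proof}

Let $\mathcal P$ be the class of isotropic functions $V(F)=\mathcal G(\M(F))$, where $\mathcal G$ is finite, convex and positively homogeneous of degree one on the Euclidean space containing the vectors $\M(F)$. Such a $\mathcal G$ is Lipschitz. By Lemma \ref{lem-5.1}, $V_0+c_1\det+c_2\in\mathcal P$ for all real $c_1$ and $c_2$.

\begin{lem}\label{lem-5.4}
Let $V\in\mathcal P$ satisfy $V(I)<0$, and let $\delta>0$ and $p,q>1$. There is a constant $C$ such that, for every small $\varepsilon>0$, some $p$-regular stored energy $W\ge V$ satisfies
$$
W(F)\le V(F)+C\varepsilon\big(\|F\|^p+|\M(F)|^q+|\log\det F|\big)\quad\text{whenever }V(F)\ge\delta .
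$$
\end{lem}

\begin{proof}
Let $\mathcal G_\varepsilon$ be the mollification of $\mathcal G$ by a nonnegative even kernel of radius $\varepsilon$. Let $V_\varepsilon(F)$ be the mean of $\mathcal G_\varepsilon(\M(O_1FO_2))$ over $O_1,O_2\in SO(n)$. The vector $\M(O_1FO_2)$ depends linearly on $\M(F)$. Hence $V_\varepsilon$ is smooth, isotropic and polyconvex, and $V\le V_\varepsilon\le V+C\varepsilon$. Choose a smooth convex nondecreasing function $\chi(y)\ge y^+$ which vanishes for $y\le V(I)/2$ and equals $y$ for $y\ge\delta$.

Next, put
$$
U(F)=\|F\|^p+|\M(F)|^q-c_3\log\det F-c_4 .
$$
Since $|\M(F)|^2=\prod_i(1+\lambda_i^2)$, we have $U(F)\ge\psi(\log\det F)$, where
$$
\psi(y)=n^{p/2}e^{py/n}+(1+e^{2y/n})^{nq/2}-c_3y-c_4 .
$$
Equality holds exactly when all singular values agree. The function $\psi$ is strictly convex, and we choose $c_3>0$ and $c_4$ so that $\psi(0)=\psi'(0)=0$. Then $U$ is $p$-regular. For small $\varepsilon$, the function $W=\chi(V_\varepsilon)+\varepsilon U$ has all the required properties.
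\end{proof}

\subsection{Proof of Theorem \ref{thm-1.3}}
It suffices to find $V\in\mathcal P$ and a $C^\infty$ diffeomorphism $h$ of $\overline\A$ onto $\overline{\A_*}$, radial near the boundary and belonging to $\F(\A,\A_*)$, such that
\begin{equation}\label{eq-5.10}
V(I)<0<\min_{\overline\A}V(Dh)\quad\text{and}\quad\E_V[h]<\inf_{\Rad(\A,\A_*)}\E_V .
\end{equation}
Indeed, Lemma \ref{lem-5.4} then gives a $p$-regular $W\ge V$ for which $\E_W[h]$ is as close to $\E_V[h]$ as we wish.

Suppose first that $R_*/r_*<R/r$. Let $h$ be given by Lemma \ref{lem-5.3}. By Lemma \ref{lem-5.2}, the last inequality in \eqref{eq-5.10} holds for every $V=V_0+c_1\det+c_2$. We choose the constants as follows.

If $a_0<1$, take $\eta$ so small that $u_1<1$. Then $V_0(I)=0$, while $V_0(Dh)\ge P_{u_1}(Dh)>0$ on $\overline\A$ when $h$ is close to $h_0$. We take $c_1=0$ and a small negative $c_2$.

If $a_0\ge1$, take $\eta$ so small that $(a_0-\eta)(R_*/R)^m>1$. Then $\det Dh>1$ on $\overline\A$ when $h$ is close to $h_0$. We take $V=V_0+c_1(\det-1)-V_0(I)-1$ with $c_1$ large.

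Now suppose that $R_*/r_*>R/r$. Apply the first case to the pair $(\A_*,\A)$, and let $V$ and $h$ be the result. Define $V^*$ by \eqref{eq-4.4}. By Jacobi's identity, $\M(F^{-1})\det F$ is a signed permutation of $\M(F)$. So $V^*\in\mathcal P$. For every diffeomorphism $h_1$ of the closed annuli, $\E_{V^*}[h_1^{-1}]=\E_V[h_1]$.

The minors of a radial mapping are affine in $\dot H$. Hence, for integrands in $\mathcal P$, the radial energy is continuous under $\Sob^{1,1}$ convergence of profiles. Both radial infima can therefore be computed over smooth profiles with positive derivative, and so they are equal. Thus $V^*$ and $h^{-1}$ satisfy \eqref{eq-5.10}. \qed

\subsection{Proof of Theorem \ref{thm-1.4}}
Choose $a_0\in(\lambda^{-m},1)$, and put $r=0$, $R=1$, $R_*=\lambda$ and $r_*=\lambda-a_0$. Take $\eta$ so small that $u_1<1$ and $(a_0-\eta)\lambda^m>1$. Let $h$ be given by Lemma \ref{lem-5.3}, so close to $h_0$ that
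$$
2\delta:=c\,\big(\inf\det Dh-1\big)>0 .
$$
Put $V=V_1-c-\delta$. Since $V_0\ge0$ and $V_0(I)=0$, we have $V(I)=-\delta$ and $V(Dh)\ge\delta$. By Lemmas \ref{lem-5.2} and \ref{lem-5.3},
$$
\E_V[h]<\E_V[h_0]=\inf_{\Rad_\lambda}\E_V .
$$

Near the origin, $\|Dh\|\le C/|x|$ and $|\M(Dh)|\le C/|x|^m$. Fix $q\in(1,n/m)$. Since $p<n$, the function $\|Dh\|^p+|\M(Dh)|^q+|\log\det Dh|$ is integrable. For small $\varepsilon$, the $p$-regular energy $W$ of Lemma \ref{lem-5.4} therefore satisfies
$$
\E_W[h]<\inf_{\Rad_\lambda}\E_V\le\inf_{\Rad_\lambda}\E_W .
$$
This is the assertion of the theorem. \qed

\end{document}
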